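\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title{On points of high rank with respect to a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary irreducible nondegenerate variety $X\subset\PP^n$ and every
$j\le n/100$ we determine the points of rank $n+2-j$. They lie in linear spaces
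from which $X$ projects onto a linearly normal curve, and their border rank is
at most $j$.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a complex vector space of dimension $n+1$, and let
$X\subset\PP(U)=\PP^n$ be an irreducible variety contained in no hyperplane.
The \emph{rank} of $p\in U$ is the length of a shortest expression
$$p=v_1+\dots+v_r,\qquad [v_i]\in X.$$
Its \emph{border rank} is the least $b$ such that $p$ is a limit of vectors of
rank $b$. When $X$ is the rational normal curve, $p$ is a binary form. Comas and
Seiguer \cite{CS}, completing work of Sylvester, proved that its rank is then $b$
or $n+2-b$.

We show that on every variety the highest ranks are given by a formula of this
kind. Consider the subspaces $F\ni p$ from which $X$ projects onto a smooth
linearly normal curve, of some genus $g$ and of degree at least $2g+1$. Let
$\delta(p)$ be the least value of $\dim F+g$. We prove that
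$$\rk p=n+2-\delta(p)\qquad\text{whenever}\qquad \rk p\ge\tfrac{99}{100}\,n+2,$$
and that $b\le\delta(p)$ in this case (see theorem \ref{main}). Nothing is assumed
about the dimension, the degree, the singularities or the linear normality of $X$.
As a consequence,
\begin{equation}\label{ineq}
\rk p\le \codim X+3-b\qquad\text{whenever}\qquad \codim X\ge100\,b
\end{equation}
(see corollary \ref{cor}). The rational normal curve attains this bound for every
$b\ge2$.

For arbitrary $X$, Landsberg and Teitler \cite[Proposition 5.1]{LT} proved
$\rk p\le\codim X+1$, which is the bound \eqref{ineq} for $b=2$. Dimensions and
inclusions of the loci of high rank are studied in \cite{BHMT}. The earlier
extensions of the formula of \cite{CS} that are closest to ours concern special
curves: projections of the rational normal curve from a point \cite{BB1,BB3},
elliptic normal curves \cite{Ba}, and linearly normal curves of genus $g$
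(\cite{BB2}, and work of Comas reported in \cite{Co}). Comas \cite{Co} also
characterized the rational normal curve by the ranks of the points on its tangent
lines. In those results the curve, or the position of the point, is given. Here both
are deduced from the rank of a single point.

The range of our formula is optimal up to a constant factor: it can fail for
points of rank $2n/3$, so the constant $100$ cannot be lowered below $3$. We do
not obtain the best constant. Nor do we know whether \eqref{ineq} holds without
any restriction on $b$, as it does for the rational normal curve.

\section{Rank with respect to a variety}

Put $N=n+1$. Dimensions of subspaces and cones in $U$ are affine dimensions. Let
$\hat X\subset U$ be the cone over $X$, and let $\Sigma_c(X)$ be the closure of
the set of sums of $c$ vectors of $\hat X$. For a proper subspace $L\subset U$,
let $X/L\subset\PP(U/L)$ be the closure of the projection of $X$. Since
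$U\to U/L$ is an open map,
\begin{equation}\label{tower}
\text{if $L\subset\Sigma_c(X)$, the preimage of $\Sigma_s(X/L)$ lies in
$\Sigma_{c+s}(X)$.}
\end{equation}
We abbreviate $X/\CC p$ to $X/p$, and similarly for subspaces.

\begin{definition}
A subspace $F\subset U$ is a center of genus $g$ if $X/F$ is a smooth curve of
genus $g$ embedded by a complete linear system of degree at least $2g+1$. For
$p\ne0$, let $\delta(p)$ be the least value of $\dim F+g$ over the centers
containing $p$, or $\infty$ if there are none.
\end{definition}

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be irreducible and nondegenerate. For each integer $j$ with
$1\le j\le n/100$,
$$\{p:\rk p=n+2-j\}=\{p:\delta(p)=j\text{ and }\rk p>2j\}.$$
Every $p$ in this set lies in a center $F$ of genus $g$ such that $\dim F=j-g$ and
$F\subset\Sigma_{j-g}(X)$. In particular its border rank is at most $j-g$.
\end{theorem}

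\begin{corollary}\label{cor}
If $X$ has codimension $c$ and $p$ has border rank $b$, then
$$\rk p\le c+3-\min\{b,(c+1)/100\}.$$
\end{corollary}

The lower bound for the rank is elementary.

\begin{lemma}\label{lower}
If $p$ lies in a center $F$ of dimension $f$ and genus $g$, then $\rk p\le2f$ or
$\rk p\ge N+1-f-g$.
\end{lemma}

\begin{proof}
The curve $X/F$ has degree $N-f-1+g$, so by Riemann--Roch any $N-f-g$ of its points
are independent. Suppose that $p$ is a sum of at most $N-f-g$ vectors of $\hat X$.
Group those not in $F$ according to their image in $X/F$. The sum of each group
lies in $F$, and is therefore a sum of vectors of $F$ of rank at most two. So $p$
is in the span of such vectors, and $f$ of them suffice.
\end{proof}

From here until the proof of the theorem, $X$ is a curve. We say that a subspace $L$
\emph{has gain} $\gamma$ if $L\subset\Sigma_{\dim L-\gamma}(X)$. The plan is as
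follows. A linearly dependent divisor of small degree produces gain, while a point
of high rank limits the total gain. This leads to a center of dimension $O(j)$,
which we then shrink to one that gives the exact rank.

Let $C$ be the normalization of $X$, and let $\cL$ be the pullback of
$\mathcal O(1)$. In a local coordinate $u$ at $y\in C$, the map to $\PP(U)$ is given by a
series $\phi(u)=\sum\phi_{y,m}u^m$ whose coefficients span $U$. The span $\spn D$ of
an effective divisor $D=\sum z_yy$ is the span of the $\phi_{y,m}$ with $m<z_y$. We
call $D$ \emph{dependent} if $\dim\spn D<\deg D$.

For a finite sum $\lambda$ of principal parts of rational sections of
$K_C\otimes\cL^{-1}$, put $\rho(\lambda)=\sum\Res\phi\lambda\in U$. Then $\spn D$
consists of the $\rho(\lambda)$ such that the pole divisor of $\lambda$ is $\le D$. A
nonzero $\lambda$ with $\rho(\lambda)=0$ is a \emph{relation}. A minimal dependent
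divisor $Z$ carries a single relation up to scalars, and its pole divisor is $Z$.

The pairs $(D,\lambda)$, with $\deg D=s$ and the pole divisor of $\lambda$ at most $D$,
form a vector bundle $\cP_s$ of rank $s$ on the symmetric power $C^{(s)}$. Locally
$\lambda=\sum_iq_i(u)\,du/P_i(u)$, where the monic polynomials $P_i$ define $D$ and
$\deg q_i<\deg P_i$. Reduced divisors are dense, so $\rho(\cP_s)\subset\Sigma_s(X)$.

We need some variants of classical arguments of Terracini and Palatini (compare
\cite{Ad}). By $k$ general points we mean a general point of $C^k$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $\lambda$ has pole divisor $D$, of degree $s$, the differential of
$\rho:\cP_s\to U$ at $(D,\lambda)$ has image $\spn{2D}$. If $\lambda$ is a relation,
then $\spn{2D}\subset\Sigma_s(X)$.
\item If $D$ consists of $k$ general points, then $\dim\spn{2D}=\min\{2k,N\}$.
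\item The general member of an irreducible $k$-dimensional family of divisors of
degree $s$ contains $k$ general points, at least $2k-s$ of them with multiplicity one.
\item If $A\subset\Sigma_c(X)$ is an irreducible closed cone contained in $\spn E$,
then $\spn E$ has gain $\dim A-c$. In particular $\spn E$ always has gain $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $q_i$ and $P_i$ are coprime, the derivatives
$(\dot q_iP_i-q_i\dot P_i)\,du/P_i^2$ give all principal parts with poles at most
$2D$. At a zero of $\rho$, derivatives are limits of multiples of values of $\rho$.

(2) Modulo a subspace of codimension at least two the curve is nonconstant, so a
general tangent line adds two dimensions. Modulo a hyperplane it adds one.

(3) A component of the preimage of the family in $C^s$ dominates a product of $k$
factors. At most $s-k$ of the corresponding points can be multiple.

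(4) Add to $A$ the lines $\CC\phi_{y,m}$ spanning $\spn E$, one at a time and in
increasing order of $m$, taking closures. When $\phi_{y,m}$ is reached, the current
cone $A'$ is invariant under translation by $\spn{my}$. Modulo this space
$u^{-m}\phi(u)$ tends to $\phi_{y,m}$, so
$\overline{A'+\CC\phi_{y,m}}\subset\overline{A'+\hat X}$. Thus each step either
changes nothing, or adds one dimension at the cost of one vector of $\hat X$.
\end{proof}

We first obtain gain one from a dependent divisor. The plane of limiting secant lines
used in the proof is known from \cite{BGG}.

\begin{lemma}\label{plane}
Let $s$ be the least degree of a dependent divisor on $C$. If $N\ge s+1$, then
$\Sigma_s(X)$ contains a subspace of dimension $s+1$.
\end{lemma}

\begin{proof}
Suppose first that $s=2$, that is, $X$ is singular. Take a singular point as the
origin of an affine chart, and a linear coordinate $x$ that is nonzero on the tangent
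of each branch. There are two distinct germs $\alpha,\beta:(\CC,0)\to(X,0)$ with
$x\circ\alpha=x\circ\beta=\tau^\mu$ for some $\mu$. Write
$\alpha=\tau^\mu a+\cdots$ and $\alpha-\beta=\tau^\nu e+\cdots$, with $e\ne0$ and
$\nu\ge\mu$. Since $x(a)=1$ and $x(e)=0$, the vectors $a,e$ are independent. For
$|\theta|<1$,
$$\lim_{\tau\to0}\tau^{-\nu}\Bigl(\alpha\bigl(\tau(1+\theta\tau^{\nu-\mu})^{1/\mu}\bigr)
-\beta(\tau)\Bigr)=e+\theta a .$$
So the lines through the origin with these directions are limits of secant lines.
Their union is Zariski dense in a projective plane, as required.

If $s>2$, write a dependent divisor of degree $s$ as $Z_0+Z_1$ with $\deg Z_1=2$, and
put $X'=X/\spn{Z_0}$. No divisor $Z_0+y$ is dependent, so $C\to X'$ is given by
$\cL(-Z_0)$, and $Z_1$ is dependent for this map. If the map is birational, $X'$ is
singular, and we use the first case and \eqref{tower}. Otherwise take $x\ne x'$ in a
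general fiber. Then $Z=Z_0+x+x'$ is a minimal dependent divisor, so
$\spn{2Z}\subset\Sigma_s(X)$. For $y\in Z_0$ this space contains $\spn{Z_0+y+2x}$,
which has dimension $s+1$.
\end{proof}

To get a gain proportional to the degree we need a dimension estimate. Write $[u^k]$
for the coefficient of $u^k$ in a series. For $M\ge1$ let $T_M$ be the affine space of
polynomials $x(u)=1+x_1u+\dots+x_Mu^M$, and put $h_k(x)=[u^k]\,x(u)^{-1}$. If $x_m$ is
given degree $m$, then $h_k$ is homogeneous of degree $k$.

\begin{lemma}\label{fibers}
Let $v_{i,k}$ $(1\le i\le r,\ k\ge1)$ be vectors, almost all zero, and let $G(I)$ be
the span of those with $i\in I$. Let $\nu_i\le\frac12\lceil M_i/2\rceil$ be real
numbers such that $\dim G(I)\ge\sum_{i\in I}\nu_i$ for all $I$. Then every fiber of
$$\Psi(x^{(1)},\dots,x^{(r)})=\sum_{i,k}h_k(x^{(i)})\,v_{i,k},\qquad
x^{(i)}\in T_{M_i},$$
has codimension at least $\sum\nu_i$.
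\end{lemma}

\begin{proof}
We first show that the critical locus of a nontrivial linear combination of
$h_1,h_2,\dots$ has codimension at least $\lceil M/2\rceil$ in $T_M$. Let $k$ be the
largest index that occurs. We have $\partial h_k/\partial x_m=-[u^{k-m}]\,x^{-2}$. If
$k\le M$, the derivative with respect to $x_k$ is a nonzero constant. If $k>M$, passing
to leading forms reduces us to the critical locus of $h_k$. There $x^{-2}$ is congruent
modulo $u^k$ to a polynomial $A$ of degree less than $k-M$. Hence $x^2A$ is a nonzero
element of the span of $1,u^k,\dots,u^{k+M-1}$. On a component of dimension $d$, the
polynomial $x$ has $d$ general roots. So $2d\le M$ by lemma \ref{basic}(2), as claimed.

Put $e(I)=\sum_{i\in I}\lceil M_i/2\rceil$ and $T_I=\prod_{i\in I}T_{M_i}$. Let $K$ be a
component of a fiber of $\Psi$, and let $c(I)$ be the codimension of its projection to
$T_I$. Choose $I$, possibly empty, maximal with $c(I)\ge e(I)/2$. Let
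$K'\subset T_{I^c}$ be a component of a general fiber of $K$ over its image in $T_I$. Then
$\codim K=c(I)+\codim K'$. For $J\subset I^c$, the projection of $K'$ to $T_J$ has
codimension $c(I\cup J)-c(I)\le e(J)/2$.

The part $\Psi':T_{I^c}\to G(I^c)$ of $\Psi$ is constant on $K'$. Over a dense open
subset of $K'$, the linear forms $\ell$ on $G(I^c)$ that kill the image of $d\Psi'$ form a
vector bundle $H$, say of rank $h$. Let $J$ be the set of $i\in I^c$ such that the general
$\ell\in H$ is nonzero on $G(\{i\})$. All these forms lie in the annihilator $Q$ of
$G(I^c\setminus J)$.

The image of $H$ in $T_J\times Q$ has dimension at least $\dim T_J-e(J)/2+h$. By the
first paragraph, applied to each $i\in J$ with $\ell$ fixed, it has dimension at most
$\dim Q+\dim T_J-e(J)$. Hence $h\le\dim Q-e(J)/2$, and
$$\codim K'\ge\dim G(I^c)-h\ge\dim G(I^c\setminus J)+e(J)/2.$$
Therefore $\codim K\ge e(I\cup J)/2+\dim G(I^c\setminus J)\ge\sum\nu_i$.
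\end{proof}

We shall apply this lemma twice, both times to initial forms. Suppose that vectors
$v_{i,k}$ spanning a space $G$ carry real weights. Let $G_{\le a}$ and $G_{<a}$ be the
spans of those of weight $\le a$ and $<a$. Put $\gr G=\bigoplus_aG_{\le a}/G_{<a}$, and
let $\bar v_{i,k}$ be the class of $v_{i,k}$ in the summand given by its weight.

Let $B$ be an independent subfamily of given size and least total weight. By exchange,
whenever $a$ is at most the largest weight in $B$, the space $G_{<a}$ is spanned by the
members of $B$ of weight $<a$. So the members of $B$ have independent classes in $\gr G$.
The \emph{type} of $B$ is the vector whose $i$th entry counts its members with first index
$i$. We conclude:
\begin{equation}\label{types}
\begin{gathered}
\text{if $\nu$ is a convex combination of types of such $B$, then for every $I$ the classes}\\
\text{of their members with $i\in I$ span a space of dimension at least
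$\textstyle\sum_{i\in I}\nu_i$.}
\end{gathered}
\end{equation}
The weights will be chosen by Kakutani's theorem \cite{Ka}: a correspondence from a
nonempty compact convex subset of $\mathbb R^k$ to itself, with closed graph and nonempty
convex values, has a fixed point.

\begin{proposition}\label{gain}
Let $s$ be the least degree of a dependent divisor on $C$. If $N\ge3s$, there is a subspace
$L$ with gain $\gamma\ge1$ and $\dim L\le\min\{10\gamma,3s\}$.
\end{proposition}

\begin{proof}
For $s\le8$ use lemma \ref{plane}. Let $s\ge9$, and let $Z=\sum_{i=1}^rz_iy_i$ be dependent
of degree $s$. Put $e_i=\lceil z_i/2\rceil$, $e=\sum e_i$ and $t=\lceil e/2\rceil$. Then
$3\le t\le s$ and $s+r\le3e\le6t$. Let $G=U/\spn Z$, and for $k\ge1$ let $v_{i,k}\in G$ be
the class of $\phi_{y_i,z_i-1+k}$. For each $i$ these vectors span $G$.

\emph{Choice of weights.} For $b$ in the standard simplex $\Delta\subset\mathbb R^r$, give
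$v_{i,k}$ the weight $k/b_i\in(0,\infty]$. Let $P(b)\subset t\Delta$ be the convex hull of the
types of the independent subfamilies of size $t$ and least weight. Only finitely many
subfamilies ever compete, so $P$ has closed graph. If $b_i=0$, the $i$th coordinate vanishes
on $P(b)$. Put $\mu_i=te_i/e$, and take a fixed point $(b,\eta)$ of
$$(b,\eta)\mapsto\{b'\in\Delta: b'\cdot(\mu-\eta)\text{ is maximal}\}\times P(b).$$
If $\eta\ne\mu$, then $\eta_i<\mu_i$ both when $b_i>0$ and when $b_i=0$. This is absurd,
since both vectors have sum $t$. So $\mu\in P(b)$, and all $b_i$ are positive.

Let $a$ be least with $\dim G_{\le a}\ge t$; it is the largest weight in every optimal
subfamily. Then $\dim G_{\le a}\le t-1+r$. The preimage $L\subset U$ of $G_{\le a}$ is the
span of a divisor, and
$$\dim L\le s+t+r-2\le\min\{7t-2,3s\}.$$
As $7t-2\le10(t-1)$, it suffices to show that $L$ has gain $t-1$. The filtration up to $a$
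depends on finitely many linear equations and strict inequalities in the $1/b_i$, with
integer coefficients. So we may replace the $1/b_i$ by positive integers $a_i$, and $a$ by
the corresponding integer.

\emph{Deforming the relation.} Fix a complement $U'$ of $\spn Z$ in $U$. A divisor $D$ near
$Z$ is given by polynomials $P_i(u)=u^{z_i}x^{(i)}(1/u)$, with $x^{(i)}\in T_{z_i}$ near $1$.
The condition $\rho(\lambda)\in U'$ defines a line subbundle of $\cP_s$ near $Z$. Let
$\lambda_D=\sum q_i\,du/P_i$ be a generator. Then $\lambda_Z$ is the relation on $Z$, so the
values $\kappa_i$ of $q_i(0)$ at $D=Z$ are nonzero. The class of $\rho(\lambda_D)$ in $G$ is
$$\psi(D)=\sum_{i}\sum_{k\ge1}\sum_{l\ge0}\bigl([u^l]q_i\bigr)\,h_{k+l}(x^{(i)})\,v_{i,k}.$$
Make the finite substitution $x^{(i)}_m=\xi_{i,m}^{ma_i}$. The coefficient of $v_{i,k}$ becomes
$\kappa_ih_k(x^{(i)})$, which is homogeneous of degree $ka_i$ in $\xi$, plus terms of higher
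order. By \eqref{types} and lemma \ref{fibers}, with $\nu_i=e_i/2\le\mu_i$, the zeros of
$$\sum_{ka_i\le a}\kappa_ih_k(x^{(i)})\,\bar v_{i,k}\in\gr G$$
form a cone of codimension at least $t$ in the space of $\xi$. Choose a linear space $\Xi$ of
dimension $t$ that meets this cone only at $0$. Using coordinates on $G$ adapted to the
filtration, we get on $\Xi$, near $0$,
$$\|\psi(\xi)\|\ge c\|\xi\|^a\quad(c>0),\qquad
\psi(\xi)=O(\|\xi\|^{a+1})\ \text{ modulo }G_{\le a}.$$
So $\psi|_\Xi$ is a finite germ. The tangent cone of its image has dimension $t$ and lies in
$G_{\le a}$.

Let $A\subset L$ be the preimage of a $t$-dimensional component of this cone. A vector of
$A\cap U'$ is a limit of multiples of $\rho(\lambda_D)\in\spn D$, with $D\to Z$. Along the same
sequence, any vector of $\spn Z$ is a limit of vectors of $\spn D$. Hence
$A\subset\Sigma_s(X)$. Since $\dim A=s-1+t$, lemma \ref{basic}(4) shows that $L$ has gain $t-1$.
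\end{proof}

The next lemma turns limits into actual decompositions. It is a form of the principle that a
homogeneous map with a regular zero is surjective, which is used for instance in \cite{BS}.

\begin{lemma}\label{open}
Let $0\ne p\in L$, with $L/p\subset\Sigma_c(X/p)$. Let $v_1,\dots,v_k$ be nonzero vectors over
$k\ge N/2$ general points of $X$. If the class of $\sum v_i$ lies in $\Sigma_s(X/L)$, then
$\rk p\le c+k+s$.
\end{lemma}

\begin{proof}
By lemma \ref{basic}(1) and (2), sums of $k$ vectors of $\hat X$ fill an open neighborhood $\Omega$
of $\sum v_i$. By \eqref{tower} applied to $X/p$, the set $\Omega$ contains a vector $tp+v$
with $\rk v\le c+s$. As $\Omega$ is open, we may take $t\neq0$.
\end{proof}

\begin{proposition}\label{center}
If $\rk p=N+1-j$ and $N\ge100j$, then $p$ lies in a center $F_0$ of genus $g$ with
$\dim F_0\le10(j-g)$.
\end{proposition}

\begin{proof}
Suppose that $p\in L$, that $\dim L\le N/2$, and that $L/p$ has gain $\gamma$ on $X/p$. Modulo
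$L$, any $N-\dim L+1$ general points of $X$ satisfy a linear relation with nonzero
coefficients. Lemma \ref{open} gives $\rk p\le N-\gamma$, that is, $\gamma<j$.

Now take the largest $\gamma<j$ for which there is $L\ni p$ such that $L/p$ has gain $\gamma$
and $\dim L\le1+10\gamma$. The value $\gamma=0$ is attained by $L=\CC p$. Put
$$Y=X/L,\qquad N'=N-\dim L,\qquad j'=j-\gamma,\qquad s_1=N'+1-j'.$$
Let $Z$ be a dependent divisor of least degree $s$ on the normalization of $Y$. If $s<3j'$,
proposition \ref{gain} and \eqref{tower} give $L'\supset L$ such that $L'/p$ has gain
$\gamma'>\gamma$ and $\dim L'\le\min\{1+10\gamma',19j\}$. By the first paragraph $\gamma'<j$,
contrary to the choice of $\gamma$. So $s\ge3j'$, and in particular $Y$ is smooth.

\emph{We claim that $s>s_1$.} Otherwise add general points to $Z$ to get a divisor $D$ of degree
$s_1$. Since $s_1\le N'$, it still carries only one relation $\lambda$ up to scalars. A
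component of $\rho^{-1}(0)\subset\cP_{s_1}$ through $(D,\lambda)$ has dimension at least
$2s_1-N'$. Let $(D',\lambda')$ be its general point. By semicontinuity $\lambda'$ is the only
relation on $D'$ up to scalars, and its pole divisor $Z'$ has degree $s'\ge s$. The divisors
$Z'$ therefore form a family of dimension
$$k\ge(2s_1-N')-1-(s_1-s')=s'-j'.$$
The pairs $(Z',\lambda')$ form a $(k+1)$-dimensional family of zeros of $\rho$ in $\cP_{s'}$.
By lemma \ref{basic},
$$\min\{2k,N'\}\le\dim\spn{2Z'}\le2s'-k-1\le s'+j'-1.$$
As $s'\ge3j'$, we have $2k\ge s'+j'$. Hence $N'\le s'+j'-1$, which forces $s'=s_1$. Thus $Z'$
contains at least $s_1-2j'\ge N-13j\ge N/2$ general points with multiplicity one. Lift them to
$X$ and apply lemma \ref{open} to the relation $\lambda'$. We get
$\rk p\le(\dim L-1-\gamma)+s_1=N-j$, a contradiction.

\emph{The curve $Y$ is linearly normal.} If not, it is the isomorphic projection of a
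nondegenerate curve $\tilde Y\subset\PP^{N'}$ from a point $o\notin\tilde Y$. Let
$t=\lceil(N'+1)/2\rceil\le s_1$. No divisor of degree $t$ on $\tilde Y$ is dependent, so $\rho$
defines a morphism $\PP(\cP_t)\to\PP^{N'}$. It is dominant by lemma \ref{basic}, hence
surjective. A divisor of degree $t$ whose span contains $o$ is dependent on $Y$, contradicting the claim.

\emph{The genus $g$ of $Y$ is less than $j'$.} We use a simple case of the Chern class
computation for secant planes \cite[Chapter VIII]{ACGH}. By the claim, $\cP_{s_1}$ is a
subbundle of a trivial bundle, with quotient of rank $j'-1$. So $c(\cP_{s_1})^{-1}$ vanishes in
cohomological degree $2j'$. Suppose that $g\ge j'$. Choose $j'$ mutually disjoint pairs of loops
$\alpha_l,\beta_l$ on $Y$ with $\alpha_l\cdot\beta_l=1$. Adding a fixed divisor away from the loops
maps the torus $\prod_l(\alpha_l\times\beta_l)$ to $Y^{(s_1)}$. There $\cP_{s_1}$ is the sum of a
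trivial bundle and of one copy of $\cP_2$ for each factor. On $Y\times Y$, the determinant of
$\cP_2$ is the line bundle of the diagonal, up to line bundles pulled back from $Y$. So its class
$\omega_l$ generates $H^2(\alpha_l\times\beta_l)$. The top term of $\prod(1+\omega_l)^{-1}$ is then
nonzero, a contradiction.

Finally $\deg Y\ge N'-1\ge2g+1$. So $F_0=L$ is a center, and
$\dim F_0\le1+10(j-j')\le10(j-g)$.
\end{proof}

The projection $X\dashrightarrow Y=X/F_0$ need not be birational. Fix a nonzero linear form $\ell_0$
vanishing on $F_0$, and represent general points of $X$ by vectors with $\ell_0=1$. For general
$y\in Y$ let $\Pi_y\subset F_0$ be the span of the differences of the points of $X$ over $y$. Let $W$ be
the span of the $\Pi_y$, and put $w=\dim W$. A form $\ell$ vanishes on $W$ exactly when $\ell/\ell_0$
is a rational function on $Y$. Therefore $Y$ is the normalization of $X/W$, and any infinite set of
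general $y$ suffices to span $W$.

\begin{lemma}\label{cone}\leavevmode
\begin{enumerate}
\item $\hat X+W\subset\Sigma_{w+1}(X)$.
\item There is a divisor $D_0$ of degree $4w$ on $Y$, avoiding any given finite set, such that the
preimage in $U$ of $\spn{D_0}\subset U/W$ lies in $\Sigma_{4w}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B\subset W$ be an irreducible closed cone of largest dimension with
$B\subset\Sigma_{\dim B}(X)$, and let $T$ be its tangent space at a general point. Over a small disc
of general $y$, choose points $x_0(y),\dots,x_a(y)$ over $y$, holomorphic in $y$, such that the
$x_l-x_0$ with $l\ge1$ give a basis of $(T+\Pi_y)/T$.

Suppose that $T+\Pi_y$ varies with $y$. Then the derivative of some combination
$\sum c_l(x_l-x_0)$ lies outside it. The sums of a vector of $B$ and such a combination are Zariski
dense in an irreducible cone of dimension at least $\dim B+a+1$. This cone lies in
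$W\cap\Sigma_{\dim B+a+1}(X)$, contrary to the choice of $B$. So $T+\Pi_y$ is constant, hence equal
to $W$, and $a=w-\dim B$. Now $B+\CC x_0+\dots+\CC x_a$ is dense in $\CC x_0+W$ and lies in
$\Sigma_{w+1}(X)$. The points $x_0(y)$ are Zariski dense in $X$, which proves (1).

(2) Choose two bases of $W$ made of differences $x_l-x'_l$ over $2w$ distinct general points $y_l$.
Writing a general vector of $W$ in both bases gives a relation with pole divisor
$D=\sum(x_l+x'_l)$. So $\spn{2D}\subset\Sigma_{4w}(X)$. This space contains $W$ and projects onto
$\spn{D_0}$, where $D_0=2\sum y_l$.
\end{proof}

As in the classical case, the decomposition of $p$ will come from the residue theorem. We need a
section whose inverse has suitable principal parts along a divisor. The degree of that divisor is not
bounded in terms of $n$, so we cannot simply prescribe the jets of the section.

\begin{lemma}\label{section}
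Let $\cM$ be a line bundle on a smooth projective curve of genus $g$, and fix local coordinates and
trivializations at distinct points $y_1,\dots,y_r$. Let $G$ be a space of dimension $d$ spanned by
vectors $v_{i,k}$ $(k\ge0)$, almost all zero, and let $G^+$ be the span of those with $k\ge1$. Assume
that $\sum\kappa_iv_{i,0}\in G^+$ for some nonzero scalars $\kappa_1,\dots,\kappa_r$. If
$\deg\cM\ge8d+2g$, there is a section $\sigma$ of $\cM$, nonzero at every $y_i$, whose local
expansions $\sigma_i(u)$ satisfy
$$R(\sigma):=\sum_{i,k}\bigl([u^k]\,\sigma_i^{-1}\bigr)v_{i,k}=0.$$
\end{lemma}

\begin{proof}
We may assume $d>0$. Choose at most $d$ indices $i$ whose vectors $v_{i,k}$ with $k\ge1$ span $G^+$
and whose vectors $v_{i,0}$ span $G/G^+$. The sum of the remaining $\kappa_iv_{i,0}$ can be rewritten
using at most $d$ of the remaining indices. We obtain a set $S$ of at most $2d$ indices with the same
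spanning properties, and new scalars $\kappa_i\ne0$ with $\sum_{i\in S}\kappa_iv_{i,0}\in G^+$.

For $\nu\in\mathbb R_{\ge0}^S$ with sum $\dim G^+$, put $b_i=4\nu_i+1$, and give $v_{i,k}$ $(i\in S)$ the
weight $-k/b_i$. By Kakutani's theorem we can choose $\nu$ in the convex hull of the types of the
bases of $G^+$ of least weight among the $v_{i,k}$ with $i\in S$, $k\ge1$. Put
$M_i=\lfloor b_i\rfloor\ge4\nu_i$. On polynomials $x^{(i)}$ of degree at most $M_i$ with nonzero
constant term, consider
$$\Psi(x)=\sum_{i\in S}\sum_{k\ge0}\bigl([u^k]\,(x^{(i)})^{-1}\bigr)\bar v_{i,k}
\ \in\ \gr G=G/G^+\oplus\gr G^+ .$$
The constant polynomials $x^{(i)}=1/\kappa_i$ give a zero $x^*$ of $\Psi$. The first component of $\Psi$
imposes $\dim G/G^+$ independent conditions on the constant terms. When these are fixed, the second
imposes $\dim G^+$ conditions, by \eqref{types} and lemma \ref{fibers}. So $x^*$ is an isolated zero of
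$\Psi$ on a general affine space $\Xi$ of dimension $d$ through it.

The divisor $B=\sum_{i\in S}(M_i+1)y_i$ has degree at most $8d$, so $\cM(-B)$ is nonspecial and has no
base points. For $i\in S$ and $0\le m\le M_i$, choose a section $\tau_{i,m}$ of $\cM$ whose restriction
to $B$ is $u^m$ at $y_i$ and zero elsewhere. Choose also a section $\tau$ that vanishes on $B$ but at no
$y_i$ with $i\notin S$. Fix $\theta$ with $1<\theta<\min(M_i+1)/b_i$. For $\varepsilon>0$ put
$$\sigma^\varepsilon=\varepsilon^{-\theta}\tau+\sum_{i\in S}\sum_{m\le M_i}
\varepsilon^{-m/b_i}x^{(i)}_m\tau_{i,m}.$$
Let $\varepsilon\to0$. For $i\in S$, the series $\sigma^\varepsilon_i(\varepsilon^{1/b_i}u)$ tends to
$x^{(i)}(u)$ coefficientwise, so
$$[u^k]\,(\sigma^\varepsilon_i)^{-1}=\varepsilon^{-k/b_i}\bigl([u^k]\,(x^{(i)})^{-1}+o(1)\bigr).$$
For $i\notin S$ these coefficients tend to $0$, because $\varepsilon^\theta\sigma^\varepsilon\to\tau$.
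Identify $G$ with $\gr G$ by splitting the filtration, and multiply the component of
$R(\sigma^\varepsilon)$ of weight $a$ by $\varepsilon^{-a}$. The resulting holomorphic maps converge to
$\Psi$ uniformly near $x^*$. An isolated zero of a holomorphic map between spaces of equal dimension
persists under small perturbations. So $R(\sigma^\varepsilon)=0$ for small $\varepsilon$ and some
$x\in\Xi$ near $x^*$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\rk p=N+1-j$, with $100j\le n$. We first construct $F$ when $X$ is a curve. Take $F_0$, $g$ and
$Y=X/F_0$ from proposition \ref{center}, and let $W$ be as above. Vectors of $W$ have rank at most
$2w\le20j$, so the class $\bar p\in U/W$ is nonzero. Until $F$ is constructed, spans and relations refer to
the curve $X/W$. It is the image of $Y$ under a linear system $W^\perp\subset H^0(Y,\cL_1)$ without base
points.

Let $E$ be the base divisor of $F_0^\perp\subset W^\perp$. Since $F_0$ is a center,
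$F_0^\perp=H^0(\cL_1(-E))$. Hence $\spn E=F_0/W$, and $W^\perp$ is the subspace of $H^0(\cL_1)$ killed by
the relations with poles at most $E$. Let $\lambda$ be a general element of the affine space of
principal parts with poles at most $E$ and $\rho(\lambda)=\bar p$. Let $Z=\sum z_iy_i$ be its pole
divisor. Every relation with poles at most $E$ has poles at most $Z$, so
$H^0(\cL_1(-Z))\subset W^\perp$.

Let $F\subset F_0$ be the preimage of $\spn Z$, and put $f=\dim F$. Then $F^\perp=H^0(\cL_1(-Z))$, and
$\deg\cL_1(-Z)\ge\deg\cL_1(-E)\ge2g+1$. So $F$ is a center of genus $g$ containing $p$. We have
$w<f\le10(j-g)$. By lemma \ref{basic}(4), $\spn Z\subset\Sigma_{f-w}(X/W)$. Then lemma \ref{cone}(1) gives
$F\subset\Sigma_f(X)$.

Put $m=N+1-f-g$, which is the degree of $\cL_1\otimes K_Y^{-1}(-Z)$. We show that $\rk p\le m$. Take $D_0$
disjoint from $Z$ as in lemma \ref{cone}(2), and let $\cM=\cL_1\otimes K_Y^{-1}(-Z-D_0)$. A section
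$\sigma$ of $\cM$ with divisor $D$ has as its inverse a rational section $\omega$ of
$K_Y\otimes\cL_1^{-1}$ with pole divisor $Z+D_0+D$. In suitable trivializations,
$\omega=u^{-z_i}\sigma_i^{-1}du$ near $y_i$.

Let $G=\spn Z/\bar p$, and let $v_{i,k}\in G$ be the class of $\phi_{y_i,z_i-1-k}$ for $0\le k<z_i$. If
$\sigma$ is nonzero at the $y_i$, then $R(\sigma)$ is the class of the sum of the residues of $\phi\omega$
along $Z$. The hypotheses of lemma \ref{section} hold. Indeed, the leading coefficients of $\lambda$ serve
as the $\kappa_i$, and
$$\deg\cM=m-4w\ge8(f-w-1)+2g$$
because $N\ge9f+3g$. So the equation $R(\sigma)=0$ has solutions. It imposes at most $f-w-1$ conditions, so
the divisors $D$ in a component of the solution set form a family of dimension at least
$\deg\cM-g-(f-w-1)$. By lemma \ref{basic}(3), the general one is $D=x_1+\dots+x_k+D'$, where the $x_l$ are
general points of multiplicity one and
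$$k\ge\deg\cM-2g-2(f-w-1)\ge N-5f-3g\ge N/2.$$

The residues of $\phi\omega$ add up to zero. Hence a sum of nonzero vectors over $x_1,\dots,x_k$ lies in
$\CC\bar p+\spn{D_0+D'}$. Let $L\subset U$ be the preimage of $\CC\bar p+\spn{D_0}$. Then
$L/p\subset\Sigma_{4w}(X/p)$. The image of $\spn{D_0+D'}$ in $U/L$ is the span of a divisor and has
dimension at most $\deg D'$. So it lies in $\Sigma_{\deg D'}(X/L)$, by lemma \ref{basic}(4). Lifting the
$x_l$ to $X$ and applying lemma \ref{open}, we obtain
$$\rk p\le4w+k+\deg D'=m.$$
Since $\rk p>2f$, lemma \ref{lower} gives equality. Thus $f+g=j$.

Now let $X$ have any dimension. Choose finitely many points of $X$ such that every form of degree at most
$2N$ vanishing on them vanishes on $X$. By Bertini's theorem on the blow-up of these points, they lie on an
irreducible curve $X'\subset X$, which is nondegenerate. The rank of $p$ with respect to $X'$ is $N+1-j_1$
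with $1\le j_1\le j$. So $p$ lies in a center $F$ for $X'$ with $f+g=j_1$ and
$F\subset\Sigma_f(X')\subset\Sigma_f(X)$. The curve $X'/F$ has degree $N-f-1+g\le2N$, and is cut out as a set
by forms of that degree. Hence $X/F=X'/F$, and $F$ is a center for $X$. Lemma \ref{lower} gives $j_1=j$.

We have shown that $\delta(p)\le j$. As $\rk p>2j$, lemma \ref{lower} excludes $\delta(p)<j$. Conversely, let
$\delta(p)=j$ and $\rk p>2j$. By lemma \ref{lower}, $\rk p=N+1-j_1$ with $1\le j_1\le j$. What we have just
proved gives $j_1=\delta(p)=j$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
We may assume $[p]\notin X$. As in \cite{LT}, cut $X$ by $\dim X-1$ general hyperplanes through $[p]$. By
Bertini's theorem we get an irreducible curve spanning a $\PP^{c+1}$ that contains $[p]$. Passing to this
curve decreases neither the rank nor the border rank of $p$. If the new rank is $c+3-j$, then either
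$j>(c+1)/100$, or $b\le j$ by theorem \ref{main}.
\end{proof}

\section{Computing the rank}

When $\delta(p)\le n/100$, theorem \ref{main} leaves two possibilities: the rank is at most $2\delta(p)$, or
it equals $n+2-\delta(p)$. The proof of lemma \ref{lower} decides between them. Take a center $F\ni p$ that
computes $\delta(p)$. The rank is small exactly when $p$ is in the span of the vectors of $F$ of rank at most
two. We work out some cases.

\emph{Linearly normal curves.} Let $X$ be smooth and linearly normal, of genus $g$ and degree $n+g$, and let
$p$ have border rank $b$ with $b+g\le n/100$. The projection from a center of dimension less than $(n-g)/2$ is
birational, for degree reasons. So such a center is the span of a divisor, and $\delta(p)=b+g$. The rank is $b$
if the divisor of degree $b$ whose span contains $p$ is reduced, and $n+2-g-b$ otherwise. For $g=0$ and $g=1$
these are the formulas of \cite{CS} and \cite{Ba}, which hold in a wider range for those curves.

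\emph{Points of rank $n$.} Let $X$ be arbitrary and $n\ge200$. The center in theorem \ref{main} cannot have
dimension one, since it would lie in $\hat X$. Hence $\rk p=n$ if and only if $\rk p>4$ and $[p]$ lies on a
line from which $X$ projects onto a rational normal curve of degree $n-2$.

\emph{Monomial curves.} Let $X$ be parametrized by $\sum_{a\in A}t^ae_a$, where $A$ is a set of $n+1$ integers
and the $e_a$ form a basis of $U$. Suppose that the longest run of consecutive integers in $A$ has $n+1-f$
elements, with $f\le n/100$. The $e_a$ with $a$ outside the run span a center $F$ of genus $0$.

No center $F'$ has smaller dimension. Indeed, $X/(F+F')$ spans a projective space of dimension at least $n-2f$,
and it is a projection of the rational normal curve $X/F$ of degree $n-f$. So the projection from $F'$ is
birational. Then $F'^\perp$ consists of the multiples of a fixed function by all polynomials of degree at most
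$n-\dim F'$, and their orders at $t=0$ form a run in $A$. It follows that every $p\in F$ outside the span of
$e_{\min A}$ and $e_{\max A}$ has rank $n+2-f$, however far from the run the other exponents are.

\emph{A point of rank $2n/3$.} Let $k\ge2$ and $n=3k$. Let $X$ be the closure of the set of points
$$[1,x,\dots,x^{2k-1},\,y,xy,\dots,x^ky],\qquad y^2=P(x),$$
where $P$ is squarefree of degree $2k-2$. The last $k+1$ coordinate vectors span a center $F$ of genus $0$, and
$\PP(F)$ is disjoint from $X$. A shortest decomposition of $p\in F$, if it has at most $2k$ terms, consists of pairs
$(x,\pm y)$. The sum of each pair lies on the cone over the rational normal curve of degree $k$ in $\PP(F)$.

Take $[p]$ on a tangent line to this curve but not on the curve. By \cite{CS} it needs exactly $k$ pairs, so
$\rk p=2k$. On the other hand $n+2-\delta(p)\ge2k+1$. Thus theorem \ref{main} becomes false if $100$ is
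replaced by any constant less than $3$.

\end{document}
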